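\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\NP}{\operatorname{NP}}
\newcommand{\HP}{\operatorname{HP}}

\title[The Hodge bound for $T$-adic exponential sums]
{An elementary proof of the Hodge bound for $T$-adic exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hodge bound of Liu and Wan for $T$-adic exponential sums is proved
using the binomial series and finite matrices. The Artin-Hasse series,
Banach modules and Fredholm theory are not needed, and the proof
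contains no $p$-adic estimate. It applies to every Laurent polynomial
over $\Z_q$. The analytic continuation, the applications to classical
exponential sums, and the facial decomposition theorem are recovered as
well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical exponential sums}
We begin with the notation and the classical form of the problem.

Let $q=p^a$ with $p$ prime. Write $\Q_q$ for the unramified extension
of $\Q_p$ of degree $a$, $\Z_q$ for its valuation ring, and $\mu_k$ for
the $k$-th roots of unity in $\overline{\Q}_p$. Throughout,
$$f(x)\in\Z_q[x_1^{\pm1},\dots,x_n^{\pm1}],$$
and $\Delta\subset\R^n$ is the convex hull of $0$ and the exponents of
$f$. We assume that $f$ is not constant, the constant case being trivial.

\begin{definition}
For a character $\psi:\Z_p\to\overline{\Q}_p^{\times}$ of finite order,
put $\pi_\psi=\psi(1)-1$ and
$$S_{f,\psi}(k)=\sum_{x\in\mu_{q^k-1}^n}\psi(\Tr_{\Q_{q^k}/\Q_p}f(x)),
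\qquad
L_{f,\psi}(s)=\exp\Big(\sum_{k\ge1}S_{f,\psi}(k)\frac{s^k}{k}\Big).$$
\end{definition}

The $p$-adic study of these $L$-functions goes back to Dwork \cite{Dw}
and Bombieri \cite{Bo}. A lower bound for their Newton polygons in terms
of $\Delta$ was found by Adolphson-Sperber \cite{AS1,AS2} when $\psi$
has order $p$, and by Liu-Wei \cite{LWe} for higher orders.

Dwork's method starts from a splitting function, that is, a $p$-adically
convergent series representing $\psi$. The obvious candidate
$\sum_j\binom yj\pi_\psi^j$ diverges when $\psi$ is non-trivial and the
residue of $y\in\Z_q$ is outside $\mathbb{F}_p$; see Koblitz
\cite[Chapter V]{Ko}. One therefore corrects it by an infinite product,
or uses the Artin-Hasse series, and proves an integrality theorem for
the result.

\subsection{$T$-adic exponential sums}
Liu and Wan \cite{LW} replaced $\pi_\psi$ by a variable. We state their
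theorems, and then compare the proof given here with the earlier ones.

\begin{definition}
The $T$-adic exponential sums of $f$ are
$$S_f(k,T)=\sum_{x\in\mu_{q^k-1}^n}(1+T)^{\Tr_{\Q_{q^k}/\Q_p}f(x)},
\qquad k\ge1.$$
The $L$-function and the $C$-function of $f$ are
\begin{align*}
L_f(s,T)&=\exp\Big(\sum_{k\ge1}S_f(k,T)\frac{s^k}{k}\Big),\\
C_f(s,T)&=\exp\Big(-\sum_{k\ge1}\frac{S_f(k,T)}{(q^k-1)^n}\,
\frac{s^k}{k}\Big)=\sum_{m\ge0}c_m(T)s^m .
\end{align*}
\end{definition}

The coefficients $c_m$ lie in $\Q_p[[T]]$. The Newton polygon $\NP_T(f)$
is the lower convex hull of the points $(m,\ord_Tc_m)$. It is to be
compared with the $q$-Hodge polygon $\HP_q(\Delta)$, which is defined in
\S3. In \S5, we prove

\begin{theorem}[Hodge bound]\label{hodge}
For every $f$,
$$\NP_T(f)\ \ge\ \HP_q(\Delta).$$
\end{theorem}

\begin{corollary}[analytic continuation]\label{entire}
As functions of $s$ over $\Q_p((T))$, $C_f(s,T)$ is entire and
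$L_f(s,T)$ is meromorphic.
\end{corollary}

These are proved in \cite[\S\S4--5]{LW} when the non-zero coefficients
of $f$ lie in $\mu_{q-1}$. That hypothesis plays no role below.

The proof in \cite{LW} changes the uniformizer by means of the
Artin-Hasse series, builds a splitting function from that series, and
applies Serre's theory \cite{Se} to a semi-linear operator on a weighted
Banach module. It then passes from this operator to its $a$-th power
using a normal basis, norms and roots of unity. A short sketch for $n=1$
and $q=p$ is in Davis-Wan-Xiao \cite[\S2]{DWX}. The simplest treatment of
general $q$ that we know is that of Ren-Wan-Xiao-Yu
\cite[\S\S3--4]{RWXY}, written for $n=1$, where the last step is replaced
by an estimate of minors. The Artin-Hasse series and an operator of
infinite rank remain in these papers, and in the recent work of Haessig
\cite{Ha} and Ren \cite{Re}.

Our observation is that both can be dropped. Theorem \ref{hodge} concerns
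orders of vanishing at $T=0$, so powers of $p$ in denominators do no
harm. Hence the uncorrected series $(1+T)^{f(x)}$ can be used. Modulo
$T^N$ it is a Laurent polynomial, and its coefficients form a finite
matrix which computes $C_f(s,T)$ modulo $T^N$. The divergence at
$T=\pi_\psi$ is never met, because we specialize only the $C$-function,
whose integrality is visible from an Euler product.

The other two ingredients are not new. The trace formula of \S4 is
Dwork's formula \cite{Dw} in the case of a polynomial. We check it by
cyclic shifts of expansions in base $p$, a device familiar from Ax
\cite{Ax}. The estimate of minors in \S5 follows
\cite[Lemma 4.5 and Proposition 4.6]{RWXY}; see also \cite[\S2]{Re}. Both
are proved in full, and \S\S3--5 contain the whole proof of Theorem
\ref{hodge}.

\begin{definition}
We say that $f$ is $T$-adically ordinary when equality holds in Theorem
\ref{hodge}.
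\end{definition}

By an outer facet we mean a closed face $\delta$ of $\Delta$ of
codimension one with $0\notin\delta$. Let $f_\delta$ be the part of $f$
supported on $\delta$. The finite matrix also yields the remaining main
theorem of \cite{LW}. In \S6, we prove

\begin{theorem}[facial decomposition]\label{facial}
For $f$ to be $T$-adically ordinary, it is necessary and sufficient that
$f_\delta$ be so for each outer facet $\delta$.
\end{theorem}

\section{Applications}

In this section we check that nothing is lost by allowing denominators:
the $p$-adic consequences of Theorem \ref{hodge} still follow. The
arguments are those of \cite[\S2]{LW}. They are not used in later proofs.

\begin{lemma}[integrality]\label{integral}
Every $c_m$ lies in $\Z_p[[T]]$.
\end{lemma}

\begin{proof}
Group the points of $\bigcup_k\mu_{q^k-1}^n$ into orbits under
$x\mapsto x^q$. An orbit of length $l$ through $x$ contributes to
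$L_f(s,T)$ the factor
$$\big(1-(1+T)^{\Tr_{\Q_{q^l}/\Q_p}f(x)}s^l\big)^{-1}.$$
The trace is in $\Z_p$, so $L_f(s,T)\in1+s\Z_p[[T]][[s]]$. Expanding
$(1-q^k)^{-n}$ in powers of $q^k$ gives
$$C_f(s,T)^{(-1)^{n-1}}=\prod_{j\ge0}L_f(q^js,T)^{\binom{n+j-1}{j}},$$
where the coefficient of each monomial in $s$ and $T$ converges
$p$-adically. This gives the lemma.
\end{proof}

Let $\NP_{\pi_\psi}(f)$ be the $\pi_\psi$-adic Newton polygon of
$C_f(s,\pi_\psi)$.

\begin{theorem}[classical Hodge bound]
Let $\psi$ be non-trivial. Then
$$\NP_{\pi_\psi}(f)\ \ge\ \HP_q(\Delta).$$
Whether equality holds does not depend on $\psi$. When it holds, $f$ is
$T$-adically ordinary.
\end{theorem}

\begin{proof}
Let $y_m$ be the height of $\HP_q(\Delta)$ at $m$. By Theorem \ref{hodge}
and Lemma \ref{integral}, $c_m=T^{\lceil y_m\rceil}g_m$ with
$g_m\in\Z_p[[T]]$. Setting $T=\pi_\psi$ gives the inequality. Equality
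means that, at every vertex $(m,y_m)$ of $\HP_q(\Delta)$, we have
$y_m\in\Z$ and $g_m(0)\in\Z_p^{\times}$. This condition does not involve
$\psi$, and it forces $\ord_Tc_m=y_m$ at the vertices.
\end{proof}

In particular $C_f(s,\pi_\psi)$ is entire, and \eqref{LC} below shows
that $L_{f,\psi}(s)=L_f(s,\pi_\psi)$ is $p$-adically meromorphic. So this
step of Dwork's theory, too, needs no convergent splitting function.

\section{The $q$-Hodge polygon}

In this section we define the lower bound. For $u\in\R^n$ put
$$\deg u=\min\{d\ge0:\ u\in d\Delta\},$$
with $\deg u=+\infty$ if $u$ is outside the cone over $\Delta$. Let $M$
be the set of lattice points of finite degree. For real $d\ge0$, those of
degree at most $d$ form the finite set
$$M_d=d\Delta\cap\Z^n .$$
The degree is positively homogeneous, and it is subadditive because
$\Delta$ is convex. Hence
\begin{equation}\label{triangle}
\deg(pw-u)\ \ge\ p\deg w-\deg u,\qquad u,w\in M.
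\end{equation}

\begin{definition}
For a finite set $U\subset M$, put $\deg U=\sum_{u\in U}\deg u$. Let
$$h(m)=\min\{\deg U:\ U\subset M,\ \#U=m\}.$$
The $q$-Hodge polygon $\HP_q(\Delta)$ joins the points
$(m,\,a(p-1)h(m))$, $m\ge0$.
\end{definition}

This polygon is convex. Its side of slope $a(p-1)d$ has horizontal length
equal to the number of lattice points of degree $d$, so it is the polygon
of \cite[\S3]{LW}. As each $M_d$ is finite, $h(m)/m\to\infty$.

\section{The finite trace formula}

In this section we express $C_f(s,T)$ modulo $T^N$ as a finite
determinant. Here $N$ is a fixed positive integer.

Let $\sigma$ be the Frobenius automorphism. It generates
$\operatorname{Gal}(\Q_{q^k}/\Q_p)$ and is the $p$-th power map on
$\mu_{q^k-1}$. We let it act on polynomials and matrices through their
coefficients, fixing $T$ and the variables $x_i$. For $y$ in any
commutative $\Q$-algebra, we have the formal series
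$$(1+T)^y=\exp(y\log(1+T))=\sum_{j\ge0}\binom yjT^j,$$
and $(1+T)^{y+z}=(1+T)^y(1+T)^z$.

\begin{definition}
Define polynomials $e_v\in\Q_q[T]$ by
$$F(x)=\sum_{j=0}^{N}\binom{f(x)}{j}T^j=\sum_{v\in\Z^n}e_vx^v,$$
and finite matrices, with rows $u$ and columns $w$, by
$$A=(e_{pw-u})_{u,w\in M_N},\qquad
B=A\,A^{\sigma}\cdots A^{\sigma^{a-1}}.$$
\end{definition}

\begin{lemma}\label{entries}
We have $\ord_Te_v\ge\deg v$, and $e_v=0$ for $v\notin M_N$.
\end{lemma}

\begin{proof}
The Laurent polynomial $\binom fj$ is a linear combination of
$1,f,\dots,f^j$. So its exponents lie in $j\Delta$.
\end{proof}

\begin{theorem}[finite trace formula]\label{trace}
For every $k\ge1$,
$$(q^k-1)^{-n}S_f(k,T)\equiv\Tr(B^k)\pmod{T^N}.$$
Consequently $C_f(s,T)\equiv\det(1-sB)\pmod{T^N}$.
\end{theorem}

\begin{proof}
Put $r=ak$, and read subscripts modulo $r$. For $x\in\mu_{p^r-1}^n$, the
trace of $f(x)$ is $\sum_{i=0}^{r-1}f^{\sigma^i}(x^{p^i})$. Hence
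$$(1+T)^{\Tr_{\Q_{q^k}/\Q_p}f(x)}\equiv
\prod_{i=0}^{r-1}F^{\sigma^i}(x^{p^i})\pmod{T^N}.$$
The mean of $x^v$ over $\mu_{p^r-1}^n$ is $1$ if $v\in(p^r-1)\Z^n$, and
$0$ otherwise. Therefore
\begin{equation}\label{mean}
(q^k-1)^{-n}S_f(k,T)\equiv
\sum_{\substack{v_0,\dots,v_{r-1}\in M_N\\
v_0+pv_1+\dots+p^{r-1}v_{r-1}\in(p^r-1)\Z^n}}\
\prod_{i=0}^{r-1}\sigma^i(e_{v_i})\pmod{T^N}.
\end{equation}
For any $v_0,\dots,v_{r-1}\in M_N$, the cyclic system $v_i=pu_{i+1}-u_i$
has exactly one real solution, namely
$$u_i=\frac{v_i+pv_{i+1}+\dots+p^{r-1}v_{i+r-1}}{p^r-1}.$$
The weights here are positive with sum $1/(p-1)\le1$, so $u_i\in N\Delta$.
The condition under the sum in \eqref{mean} says that $u_0\in\Z^n$. Since
$u_i=pu_{i+1}-v_i$, this holds if and only if every $u_i$ is in $\Z^n$,
and hence in $M_N$. So the sum in \eqref{mean} equals
$$\sum_{u_0,\dots,u_{r-1}\in M_N}\ \prod_{i=0}^{r-1}
\sigma^i(e_{pu_{i+1}-u_i})
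=\Tr(A\,A^{\sigma}\cdots A^{\sigma^{r-1}})=\Tr(B^k),$$
the terms with some $pu_{i+1}-u_i\notin M_N$ being zero by Lemma
\ref{entries}. This is the first assertion. For the second, apply
$\det(1-sB)=\exp(-\sum_k\Tr(B^k)s^k/k)$ over the $\Q$-algebra
$\Q_q[T]/(T^N)$.
\end{proof}

\section{The Hodge bound}

It remains to expand the determinant. Order $M$ in any way. For subsets
$U,W\subset M_N$ of the same size, let $A_{U,W}$ be the submatrix of $A$
with rows $U$ and columns $W$.

\begin{proof}[Proof of Theorem \ref{hodge}]
By Lemma \ref{entries} and \eqref{triangle}, the $(u,w)$ entry of $A$ has
order at least $p\deg w-\deg u$. Each term of a determinant uses every row
and every column once, so
$$\ord_T\det A_{U,W}\ \ge\ p\deg W-\deg U .$$
The coefficient of $(-s)^m$ in $\det(1-sB)$ is the sum of the principal
$m\times m$ minors of $B$. Theorem \ref{trace} and the Cauchy-Binet formula
thus give
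\begin{equation}\label{minors}
(-1)^mc_m\equiv\sum_{U_0,\dots,U_{a-1}}\ \prod_{i=0}^{a-1}
\sigma^i(\det A_{U_i,U_{i+1}})\pmod{T^N},
\end{equation}
where the $U_i$ run over the $m$-element subsets of $M_N$, and $U_a=U_0$.
Each summand has order at least
\begin{equation}\label{telescope}
\sum_{i=0}^{a-1}(p\deg U_{i+1}-\deg U_i)
=(p-1)\sum_{i=0}^{a-1}\deg U_i\ \ge\ a(p-1)h(m).
\end{equation}
As $N$ is arbitrary, $\ord_Tc_m\ge a(p-1)h(m)$ for every $m$. Since
$\HP_q(\Delta)$ is convex, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{entire}]
Since $h(m)/m\to\infty$, the series $C_f(s,T)$ is entire. Expanding
$(q^k-1)^n$ gives
\begin{equation}\label{LC}
L_f(s,T)=\prod_{i=0}^nC_f(q^is,T)^{(-1)^{n-i-1}\binom ni},
\end{equation}
which is a quotient of entire series.
\end{proof}

\section{Facial decomposition}

In this section we read off from \eqref{minors} when the bound is attained.
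As in Wan \cite{Wa} and \cite[\S6]{LW}, the decomposition then comes from a
block triangular matrix.

\begin{definition}
Let $u,w\in M$ and $j=p\deg w-\deg u$. If $j$ is a non-negative integer,
let $H_{u,w}(f)$ be the coefficient of $x^{pw-u}$ in $f^j/j!$. Otherwise
let $H_{u,w}(f)=0$. For real $d\ge0$, put
$$D_d(f)=\det\big(H_{u,w}(f)\big)_{u,w\in M_d}\in\Q_q .$$
\end{definition}

Related determinants formed from the ordinary exponential occur in
\cite[\S\S3--4]{Re}, where they are compared with the Artin-Hasse series
in degrees below $p$. No restriction on the degree is needed here.

\begin{lemma}[leading term]\label{leading}
If $m=\#M_d$, then
$$(-1)^mc_m=\operatorname{Norm}_{\Q_q/\Q_p}(D_d(f))\,T^{a(p-1)h(m)}
+\text{terms of higher order}.$$
Hence $f$ is $T$-adically ordinary if and only if $D_d(f)\ne0$ for all
$d\ge0$.
\end{lemma}

\begin{proof}
Take $N$ greater than $pd$ and $a(p-1)h(m)$. Let $u,w\in M_d$ and
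$j=p\deg w-\deg u$. By \eqref{triangle}, the monomial $x^{pw-u}$ occurs in
no power $f^l$ with $0\le l<j$. So $e_{pw-u}$ is $H_{u,w}(f)T^j$ plus terms
of order greater than $j$. It follows that
$$\det A_{M_d,M_d}=D_d(f)\,T^{(p-1)h(m)}+\text{terms of higher order}.$$
(A negative or fractional power of $T$ appears only with coefficient zero.)
Now $M_d$ is the only $m$-element subset of $M$ of degree $h(m)$. So the
inequality in \eqref{telescope} is strict unless every $U_i$ is $M_d$, and
\eqref{minors} gives the formula. The second assertion follows, because the
vertices of $\HP_q(\Delta)$ other than the origin lie exactly over the
integers $\#M_d$.
\end{proof}

For an outer facet $\delta$, choose a linear form $\ell_\delta$ which is
$1$ on $\delta$ and less than $1$ on the rest of $\Delta$. For $u\in M$ we
have $\deg u=\max_\delta\ell_\delta(u)$, so the set
$$I(u)=\{\delta:\ \ell_\delta(u)=\deg u\}$$
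is not empty. It contains $\delta$ exactly when $u$ is in the cone over
$\delta$. The polytope of $f_\delta$ is the convex hull of $0$ and
$\delta$, and its degree function agrees with $\deg$ on that cone.

\begin{lemma}\label{restrict}
Let $u,w\in M$ and $\delta\in I(w)$. Then $H_{u,w}(f)=H_{u,w}(f_\delta)$ if
$\delta\in I(u)$, and $H_{u,w}(f)=0$ if $\delta\notin I(u)$.
\end{lemma}

\begin{proof}
A term of $H_{u,w}(f)$ comes from a relation $pw=u+v_1+\dots+v_j$, where
the $v_i$ are exponents of $f$ and $j=p\deg w-\deg u$. Applying
$\ell_\delta$, we get
$$p\deg w=\ell_\delta(u)+\sum_{i=1}^j\ell_\delta(v_i)\le\deg u+j=p\deg w .$$
Equality forces $\delta\in I(u)$ and $v_1,\dots,v_j\in\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{facial}]
By Lemma \ref{restrict}, $H_{u,w}(f)=0$ unless $I(w)\subseteq I(u)$. Group
the points $u\in M_d$ by the value $I$ of $I(u)$, and order the groups by
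$\#I$. The matrix $(H_{u,w}(f))$ is then block triangular. Let $D_{d,I}$ be
the determinant of the diagonal block belonging to $I$. By the same lemma,
the matrix of $f_\delta$ is obtained by keeping the groups with
$\delta\in I$. Therefore
$$D_d(f)=\prod_ID_{d,I},\qquad D_d(f_\delta)=\prod_{I\ni\delta}D_{d,I}.$$
No $I$ is empty, so $D_d(f)\ne0$ if and only if $D_d(f_\delta)\ne0$ for all
$\delta$. Lemma \ref{leading} completes the proof.
\end{proof}

We end with a case in which the denominators can be seen to cancel.

\begin{example}
Let $n=1$ and $f=x$. Then
$$H_{u,w}(f)=\frac{pw(pw-1)\cdots(pw-u+1)}{(pw)!},$$
and these entries are not $p$-adically bounded. For an integer $d\ge0$, the
Vandermonde determinant gives
$$D_d(f)=\prod_{w=0}^d\frac{p^w\,w!}{(pw)!}\in\Z_p^{\times}.$$
So $\NP_{\pi_\psi}(f)=\NP_T(f)=\HP_q(\Delta)$ for every non-trivial $\psi$.
\end{example}

\begin{thebibliography}{99}

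\bibitem{AS1} A. Adolphson and S. Sperber, Newton polyhedra and the degree
of the $L$-function associated to an exponential sum, Invent. Math., 88
(1987), 555--569.

\bibitem{AS2} A. Adolphson and S. Sperber, Exponential sums and Newton
polyhedra: cohomology and estimates, Ann. Math., 130 (1989), 367--406.

\bibitem{Ax} J. Ax, Zeroes of polynomials over finite fields, Amer. J.
Math., 86 (1964), 255--261.

\bibitem{Bo} E. Bombieri, On exponential sums in finite fields, Amer. J.
Math., 88 (1966), 71--105.

\bibitem{DWX} C. Davis, D. Wan and L. Xiao, Newton slopes for
Artin-Schreier-Witt towers, Math. Ann., 364 (2016), 1451--1468.

\bibitem{Dw} B. Dwork, On the rationality of the zeta function of an
algebraic variety, Amer. J. Math., 82 (1960), 631--648.

\bibitem{Ha} C. D. Haessig, On partial $T$-adic exponential sums and
partial exponential sums with $p$-power conductor, arXiv:2606.10041.

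\bibitem{Ko} N. Koblitz, $p$-adic Numbers, $p$-adic Analysis, and
Zeta-Functions, 2nd ed., Graduate Texts in Math. 58, Springer, 1984.

\bibitem{LW} C. Liu and D. Wan, $T$-adic exponential sums over finite
fields, Algebra Number Theory, 3 (2009), 489--509; arXiv:0802.2589.

\bibitem{LWe} C. Liu and D. Wei, The $L$-functions of Witt coverings, Math.
Z., 255 (2007), 95--115.

\bibitem{Re} R. Ren, Asymptotic low slopes of toric exponential sums,
arXiv:2610.25789.

\bibitem{RWXY} R. Ren, D. Wan, L. Xiao and M. Yu, Slopes for higher rank
Artin-Schreier-Witt towers, Trans. Amer. Math. Soc., 370 (2018),
6411--6432; arXiv:1605.02254.

\bibitem{Se} J-P. Serre, Endomorphismes compl\`etement continus des espaces
de Banach $p$-adiques, Publ. Math. IHES, 12 (1962), 69--85.

\bibitem{Wa} D. Wan, Newton polygons of zeta functions and $L$-functions,
Ann. Math., 137 (1993), 249--293.

\end{thebibliography}

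\end{document}
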